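# On the hypergeometric solutions of the Kaneko–Zagier equation

Claude

*Autonomous unpublished manuscript*

## §1. Introduction

This note concerns the equation

$$(\#)_k\qquad Lf:=f''-\frac{k+1}{6}E_2f'+\frac{k(k+1)}{12}E_2'f=0$$

on the upper half-plane $\mathfrak H$. Here $q=e^{2\pi i\tau}$, the prime means $q\,d/dq$, and $E_2,E_4,E_6$ are the Eisenstein series with constant term $1$. We take $k\ge0$ in $\frac12\mathbb Z$ and write $\mu=(k+1)/6$.

Kaneko and Zagier [1] met the equation in their study of supersingular $j$-invariants and found its modular solutions of level $1$. The main theorem of Kaneko and Koike [2] gives eight hypergeometric families of modular solutions, of levels $1$ to $4$. Its proof is by substitution, and is written out for one family. At each level one expresses $E_4$ and the derivatives of two generators in terms of those generators. For each family one then checks a three-term relation among the coefficients. Saber and Sebbar [3] later explained, through the Schwarzian derivative, for which $k$ a modular basis exists, but their argument does not produce these formulas. For the hypergeometric form of the equation in level $1$ see also [4, 5], and for related equations in levels $2,3,4$ see [6].

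Our aim is to prove the whole theorem (stated in Section 2) by one application of Liouville's theorem (Lemma in Section 3). Up to a fixed factor, $L$ sends a monomial in the two generators to a sum of just two monomials, and both coefficients can be read off from orders of vanishing. All eight families are treated together. We need no formula for the derivatives of the generators or for $E_4$ in terms of them, and no coefficient identity remains to be checked.

The idea behind the Lemma is Riemann's [7]: a second-order equation with three regular singular points is determined by its exponents. Maier [8] uses exponents on the same modular curves to study Picard–Fuchs equations. We prove directly what we need.

## §2. Description of the modular solutions

For each level $N=1,2,3,4$, define forms $E,D$ and numbers $w,m,C$ by the following table. Here $\eta$ is Dedekind's function and $\theta=\sum_{n\in\mathbb Z}q^{n^2}$.

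| $N$ | $E$ | $D$ | $w$ | $m$ | $C$ |
|---|---|---|---|---|---|
| 1 | $E_4$ | $\eta(\tau)^{24}$ | 4 | 3 | 1728 |
| 2 | $2E_2(2\tau)-E_2(\tau)$ | $\eta(2\tau)^{16}/\eta(\tau)^8$ | 2 | 2 | 64 |
| 3 | $1+6\sum_{n\ge1}\sum_{d\mid n}\left(\frac d3\right)q^n$ | $\eta(3\tau)^9/\eta(\tau)^3$ | 1 | 3 | 27 |
| 4 | $\frac13(4E_2(4\tau)-E_2(\tau))=\theta^4$ | $\eta(4\tau)^8/\eta(2\tau)^4$ | 2 | 1 | 16 |

Thus $E=1+O(q)$ and $D=q+O(q^2)$ are holomorphic modular forms on $\Gamma_0(N)$ of weights $w$ and $mw$. For $N>1$, the root $D^{1/N}$ is a classical theta series, modular on the subgroup $\Gamma_0^0(N)$ of matrices that are diagonal modulo $N$. Note that $\Gamma_0^0(2)=\Gamma(2)$. As usual, odd weights in level $3$ carry the character $\left(\frac{\cdot}{3}\right)$, and weight $k$ in level $4$ carries the multiplier of $\theta^{2k}$. Put

$$x=CD/E^m .$$

This is $1728/j$ in level $1$, and $C/j^{(N)}$ in the notation of [2] otherwise. Finally, let

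$$F(a,b,c;x)=\sum_{n\ge0}\frac{(a)_n(b)_n}{(c)_n\,n!}x^n,\qquad (a)_n=a(a+1)\cdots(a+n-1).$$

**Theorem** (Kaneko–Koike [2, Theorem 1]).

(i) *Let $k\equiv0,4\pmod 6$ and $N=1$. The holomorphic modular forms of weight $k$ on $\mathrm{SL}_2(\mathbb Z)$ that solve $(\#)_k$ are exactly the multiples of*

$$f_1=\begin{cases}E^{\frac k4}F\left(-\frac k{12},-\frac{k-4}{12},-\frac{k-5}6;x\right),&k\equiv0,4\pmod{12},\\[4pt] E_6E^{\frac{k-6}4}F\left(-\frac{k-6}{12},-\frac{k-10}{12},-\frac{k-5}6;x\right),&k\equiv6,10\pmod{12}.\end{cases}$$

*In the next three cases, the solutions of $(\#)_k$ have a basis $f_1,f_2$ of holomorphic modular forms of weight $k$, with $f_1$ on $\Gamma_0(N)$ and $f_2$ on $\Gamma_0^0(N)$.*

(ii) *For $k\equiv2\pmod6$, take $N=2$ and*

$$f_1=E^{\frac k2}F\left(-\tfrac k4,-\tfrac{k-2}4,-\tfrac{k-5}6;x\right),\qquad f_2=D^\mu E^{\frac{k-2}6}F\left(-\tfrac{k-2}{12},-\tfrac{k-8}{12},\tfrac{k+7}6;x\right).$$

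(iii) *For $k\equiv1,3\pmod6$, take $N=3$ and*

$$f_1=E^{k}F\left(-\tfrac k3,-\tfrac{k-1}3,-\tfrac{k-5}6;x\right),\qquad f_2=D^\mu E^{\frac{k-1}2}F\left(-\tfrac{k-1}{6},-\tfrac{k-3}{6},\tfrac{k+7}6;x\right).$$

(iv) *For $k\equiv\frac12\pmod3$, take $N=4$ and*

$$f_1=E^{\frac k2}F\left(-\tfrac k2,-\tfrac{2k-1}6,-\tfrac{k-5}6;x\right),\qquad f_2=D^\mu E^{\frac{2k-1}6}F\left(-\tfrac{2k-1}{6},-\tfrac{k-2}{6},\tfrac{k+7}6;x\right).$$

*All these hypergeometric series terminate, and $f_1=1+O(q)$, $f_2=q^\mu+O(q^{\mu+1})$.*

The proof uses the standard picture of the curve $X_0(N)$. Its cusps and elliptic points are three in all:

- the cusp $i\infty$;
- a point $P$, which is $i$ for $N=1$ and the cusp $0$ otherwise;
- a point $R$, which is elliptic of order $m$ for $N\le3$ and is the cusp $\frac12$, of width $1$, for $N=4$.

We need the following classical fact.

$(*)$ *The function $x$ maps $X_0(N)$ isomorphically onto the Riemann sphere and sends $i\infty,P,R$ to $0,1,\infty$. The form $D$ vanishes only at $i\infty$. The form $E$ vanishes only at $R$, and its zero is simple (in $\tau-R$, or in the cusp parameter if $N=4$).*

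For completeness, here is the reason. The index of $\Gamma_0(N)$ is $12/(mw)$, so the valence formula gives $D$ one zero and $E$ a total of $1/m$ zeros. The zero of $D$ is at $i\infty$. Hence $x$ has a single simple zero and is an isomorphism. For $N\le3$, the total $1/m$ can only come from a simple zero at $R$. For $N=4$, it is used up by the zero of $\theta^4$ at $\frac12$.

The equality $x(P)=1$ is $j(i)=1728$ when $N=1$. For $N=2,3,4$, compare $C/x$ with the Hauptmodul $(\eta(\tau)/\eta(N\tau))^{24/(N-1)}$, which vanishes at the cusp $0$ (see [8]). Both begin with $q^{-1}$, and their constant terms are $40,15,8$ and $-24,-12,-8$ respectively. So their difference is $C$, and $x(P)=1$.

## §3. Action of the operator on monomials

We first record two general properties of $L$. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{SL}_2(\mathbb Z)$ and any locally defined holomorphic $f$, put $f|_k\gamma=(c\tau+d)^{-k}f(\gamma\tau)$, with any fixed branch of the power. Then

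$$L(f|_k\gamma)=(Lf)|_{k+4}\gamma. \tag{1}$$

Indeed, the Serre derivative $\partial_kf=f'-\frac k{12}E_2f$ satisfies $\partial_k(f|_k\gamma)=(\partial_kf)|_{k+2}\gamma$, and $12E_2'=E_2^2-E_4$ gives $L=\partial_{k+2}\partial_k-\frac{k(k+2)}{144}E_4$.

The second property is local. At $p\in\mathfrak H$ put $z=\tau-p$ and $\nu_p=1$. At $p=i\infty$ put $z=q$ and $\nu_p=\mu$. Say that a function has *order* $r$ at $p$ if it is $z^r$ times a convergent power series with nonzero constant term. The series is in $z$, or in a root of $q$ when $p=i\infty$. If $f$ has order $r$ and $y$ has order $h\ne0$ at $p$, then

$$\frac{Lf}{f}\Bigl(\frac y{y'}\Bigr)^2\longrightarrow\frac{r(r-\nu_p)}{h^2}\qquad(\tau\to p). \tag{2}$$

This is because $y'/y\sim hz'/z$ and $Lf/f=(z'/z)^2\bigl(r(r-\nu_p)+o(1)\bigr)$. In the latter formula only $f''$ contributes when $p\in\mathfrak H$, while at $i\infty$ we have $E_2\to1$ and $E_2'\to0$.

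By (1), replacing $(f,y)$ with $(f|_k\gamma,\,y\circ\gamma)$ just composes the left side of (2) with $\gamma$. So (2) holds at every cusp $p=\gamma(i\infty)$, with $\nu_p=\mu$, if $r$ and $h$ denote the orders of $f|_k\gamma$ and $y\circ\gamma$ at $i\infty$.

Write $\nu=\nu_R$, so that $\nu=1$ for $N\le3$ and $\nu=\mu$ for $N=4$. By a *monomial* we mean a branch of $D^sE^t$, or also of $E_6D^sE^t$ when $N=1$, with real exponents and total weight $k$. Recall that the only zero of $E_6$ on $X_0(1)$ is at $i$, and that it is simple in $\tau-i$.

**Lemma.** *Every monomial $f$ satisfies*

$$\frac{x^2(1-x)}{(x')^2}\,Lf=\Bigl(s(s-\mu)-\frac{t(t-\nu)}{m^2}\,x\Bigr)f.$$

*Proof.* The function $Q=Lf/\bigl(f\,(x')^2\bigr)$ does not depend on the branch of $f$. For $\gamma\in\Gamma_0(N)$, the function $f|_k\gamma$ is locally a constant multiple of $f$, so $Q$ is $\Gamma_0(N)$-invariant by (1). By $(*)$, both $f$ and $x'$ are holomorphic and nonzero wherever $x\ne0,1,\infty$. Hence $Q$ is a holomorphic function of $x\in\mathbb C\setminus\{0,1\}$. Apply (2) at the three remaining points.

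- At $i\infty$, $f$ has order $s$ and $y=x$ has order $1$. So $x^2Q\to s(s-\mu)$ as $x\to0$.
- At $P$, take $y=1-x$. The order of $f$ is $0$, or is $1=\nu_P$ if the factor $E_6$ is present. In both cases $(1-x)^2Q\to0$ as $x\to1$, so $Q$ has at most a simple pole there.
- At $R$, $f$ has order $t$ and $y=x$ has order $-m$. So $x^2Q\to t(t-\nu)/m^2$ as $x\to\infty$.

Thus $x^2(1-x)Q$ is entire and is $O(x)$ at infinity. By Liouville's theorem it is a polynomial of degree at most one. The first and third limits give its two coefficients. $\square$

*Proof of the Theorem.* In every case $\mu$ is not an integer. Let $f$ be a monomial with $s=0$ or $s=\mu$, and put

$$\alpha=-\frac tm,\qquad\beta=\frac{\nu-t}m,\qquad\delta=1+2s-\mu .$$

Up to a constant factor, $x^nf$ is the monomial with exponents $s+n$ and $t-mn$. Since $s(s-\mu)=0$, the Lemma gives

$$\frac{x^2(1-x)}{(x')^2}\,L(x^nf)=\Bigl(n(n+\delta-1)\,x^n-(n+\alpha)(n+\beta)\,x^{n+1}\Bigr)f .$$

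Multiply by $(\alpha)_n(\beta)_n/((\delta)_n\,n!)$ and sum over $n\ge0$. The right side telescopes to $0$. Therefore

$$f\cdot F\Bigl(-\frac tm,\ \frac{\nu-t}m,\ 1+2s-\mu;\ x\Bigr)=q^s\bigl(1+O(q)\bigr) \tag{3}$$

solves $(\#)_k$ for large $\operatorname{Im}\tau$, where $|x|<1$. The eight functions of the Theorem are all instances of (3): $s=0$ gives $f_1$, $s=\mu$ gives $f_2$, and $t$ is the displayed exponent of $E$.

Each of these series stops before a negative power of $E$ appears. In (i)–(iii), $t$ is a nonnegative integer congruent to $0$ or $1$ modulo $m$, so $\alpha$ or $\beta$ equals $-\lfloor t/m\rfloor$. In (iv), write $k=3l+\frac12$. For $f_1$ we have $t=\mu+l$ and $\beta=-l$, and for $f_2$ we have $t=l$ and $\alpha=-l$.

Hence $f_1$ is a polynomial of weight $k$ in $D$ and $E$, together with $E_6$ in (i) and $\theta=E^{1/4}$ in (iv). Likewise $f_2$ is a polynomial of weight $k$ in $D^{1/N}$ and $E$, because $N\mu$ is a positive integer in (ii)–(iv). So they are holomorphic modular forms on the stated groups, and they solve $(\#)_k$ on all of $\mathfrak H$.

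In (ii)–(iv), $f_1$ and $f_2$ have different orders at $i\infty$, so they form a basis of solutions. In (i), the order $r$ at $i\infty$ of a nonzero modular solution is an integer, and $r(r-\mu)=0$ by (2). Thus $r=0$. A modular solution is therefore determined by its constant term, and so is a multiple of $f_1$. $\square$

*Remark.* For $N=2$, the classical formula $x'=x(1-x)E$, which we did not need, shows that $(x')^2/(x^2(1-x))=E^2-64D$. The three-term expression computed in [2] is the two-term expression of the Lemma multiplied by this factor. Once the factor is removed, what is left is the recursion that defines $F$.
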